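# Connected Hopf algebras of dimension $p^{n+1}$ with an arbitrary $n$-dimensional primitive space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $\mathscr Y(n)$ be the class of connected Hopf algebras $H$ with $\dim H=p^{n+1}$ and $\dim P(H)=n$. For such $H$, put $\mathfrak g=P(H)$ and $A=u(\mathfrak g)\subset H$.

**Previous results.** Wang [W2] and Nguyen–Wang–Wang [NWW2] parametrize the subclass $\mathscr X(n)$ in which $\mathfrak g$ is *abelian*. For $p>2$, [NWW2] realizes the parameters in affine space for "permissible" types and lists $\mathscr X(2)$. The nonabelian case is treated in [NWW1] for $n=2$. Together these papers classify connected Hopf algebras of dimension $p^3$ for $p>2$, and leave $p=2$ open.

Xiong [X] recently gave an orbit description of index-two extensions of pointed Hopf algebras. It applies to $\mathscr Y(n)$ when $p=2$, but his explicit lists concern non-connected algebras. A characteristic-zero analogue of $\mathscr Y(n)$ is studied in [WZZ]. I know of no earlier classification for nonabelian $\mathfrak g$ with $n\ge3$ and $p$ odd.

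**New results.** We remove the abelian hypothesis for every $n$ when $p\ge7$. Without it, $A$ need not be normal in $H$, so extension theory alone does not suffice.

Write $\delta h=\Delta h-h\otimes1-1\otimes h$ and $a\wedge b=a\otimes b-b\otimes a$. The *support* of a bivector $r$ is the smallest subspace $\mathfrak a$ with $r\in\Lambda^2\mathfrak a$. If $\mathfrak a$ is abelian and $r=\sum a_i\otimes b_i$ with $a_i,b_i\in\mathfrak a$, put $r^{[p]}=\sum a_i^{[p]}\otimes b_i^{[p]}$. For odd $p$, invariant bivectors have abelian support (Lemma 3). A linear map $\pi$ from a restricted Lie algebra to a module of such bivectors is a *restricted cocycle* if
$$\pi[x,y]=x\cdot\pi y-y\cdot\pi x,\qquad \pi(x^{[p]})=x^{p-1}\cdot\pi x+(\pi x)^{[p]}.\tag{1}$$

**Theorem A.** *Let $p\ge7$ and $n\geq1$. The isomorphism classes in $\mathscr Y(n)$ correspond bijectively to the isomorphism classes of data of the following three disjoint kinds.*

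**(I)** *Pairs $(G,\pi)$. Here $G$ is an infinitesimal group scheme of order $p^{n+1}$ with $n$-dimensional Lie algebra $\mathfrak g$ and Frobenius kernel $G_1$. The map $\pi:\operatorname{Lie}(G/G_1)\to(\Lambda^2\mathfrak g)^{\mathfrak g}$ is a restricted cocycle, possibly zero.*

**(II)** *Pairs $(L,\pi)$. Here $L$ is a restricted Lie algebra of dimension $n+1$, and $\pi:L\to\Lambda^2L$ is a restricted cocycle of rank one. Its image lies in $(\Lambda^2I)^I$, where $I$ is the largest ideal of $L$ contained in $\ker\pi$.*

**(III)** *Quadruples $(\mathfrak g,r,\beta,\theta)$, with $\mathfrak g$ restricted of dimension $n$, such that:*

- *$r\in\Lambda^2\mathfrak g$ satisfies $x\cdot r=\alpha(x)r$ for some $\alpha\in\mathfrak g^*$, and $e:=(\alpha\otimes1)r\ne0$;*
- *$r^p=(\Delta e)^{p-1}r$ in $u(\mathfrak g)^{\otimes2}$ (formula (8) makes this explicit);*
- *$\beta\in\mathfrak g^*$ vanishes on $[\mathfrak g,\mathfrak g]$, on $\mathfrak g^{[p]}$ and on the support of $r$;*
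- *$\theta\in\ker\beta$, and $[\theta,x]=\beta(x)e^{[p]}$ for all $x\in\mathfrak g$.*

*In (III) we also identify $(r,\beta,\theta)$ with $(cr,\beta,c^p\theta+de^{[p]})$ for $c\in k^\times$, $d\in k$. The Hopf algebra is obtained by adjoining to $u(\mathfrak g)$ an element $z$ with*
$$[x,z]=\alpha(x)z+\beta(x)e,\qquad z^p=e^{p-1}z+\theta,\qquad\delta z=r.\tag{2}$$

*The bound is sharp: the statement fails for $p=5$.*

Kinds (I) and (II) come from a theorem with no restriction on the index. For a Hopf subalgebra $K\subset H$, put
$$E(H,K)=\{h\in H^+:\delta h\in K\otimes K\}.$$
Call $(H,K)$ a *primitive extension* if $H$ is finite-dimensional and connected, $K$ is normal, and $E(H,K)$ generates $H$. We write $kG=\mathcal O(G)^*$.

**Theorem B.** *Let $p\ge5$. Up to isomorphism, primitive extensions $(H,K)$ with $K$ cocommutative correspond bijectively to triples $(G,N,\pi)$ in which*

- *$G$ is an infinitesimal group scheme;*
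- *$N$ is a normal subgroup scheme with $G/N$ of height at most one;*
- *$\pi:\operatorname{Lie}(G/N)\to(\Lambda^2\operatorname{Lie}N)^N$ is a restricted cocycle.*

*Moreover $K=kN$, $\dim H=|G|$, and $P(H)$ is the kernel of $\pi$ on $\operatorname{Lie}G$. The relations of $H$ are given by (5) below.*

The next result holds in every characteristic. Part (a) extends the parametrization of [W2, NWW2] to nonabelian $\mathfrak g$; for $p=2$ it is also a case of [X]. Part (b) needs no permissibility hypothesis.

**Theorem C.** *(a) The members of $\mathscr Y(n)$ with $A$ normal include all those with $\mathfrak g$ nilpotent or perfect. They are exactly the Hopf algebras obtained by adjoining $z$ to $A$ with*
$$[z,a]=Da,\qquad z^p=\lambda z+\Theta,\qquad\delta z=\chi.$$
*Here $D$ is a derivation of $A$ preserving $A^+$, $\lambda\in k$, $\Theta\in A^+$, and $\chi$ is a cocycle but not a coboundary (see §2). The conditions are*
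$$\delta(Dx)=[\chi,\Delta x]\ \ (x\in\mathfrak g),\qquad D^p-\lambda D=\operatorname{ad}\Theta,\qquad D\Theta=0,$$
$$\delta\Theta=(D+\chi)^{p-1}(\chi)-\lambda\chi.$$
*Two data give isomorphic Hopf algebras exactly when they are related by an isomorphism of $\mathfrak g$ and a substitution $z\mapsto cz+s$, with $c\in k^\times$, $s\in A^+$.*

*(b) For $\mathfrak g$ abelian and $p$ odd, the data reduce to $D\in\operatorname{End}\mathfrak g$, $r\in\Lambda^2\mathfrak g$, $v,\theta\in\mathfrak g$ and $\lambda\in k$, with $(r,v)\neq0$ and*
$$D\mathfrak g^{[p]}=0,\quad D^p=\lambda D,\quad r^{[p]}+D^{p-1}r=\lambda r,\quad v^{[p]}=\lambda^{1/p}v,\quad D\theta=(Dv)^{[p]}.$$
*Here $\chi=r+\omega(v)$, with $\omega$ as in §2, and $\Theta=\theta+D^{p-2}(v^{p-1}Dv)$. Only substitutions with $s\in\mathfrak g$ are needed.*

**Corollary D.** *(a) For $p=2$, the class $\mathscr X(2)$ consists of 28 isomorphism classes and three one-parameter families. With [NWW1], this completes the classification in dimension $p^3$ for every prime.*

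*(b) For $p\ge7$, the $p^4$-dimensional connected Hopf algebras with $\dim P(H)=3$ and $A$ not normal form $(p+27)/2$ isomorphism classes and two one-parameter families.*

Both lists are in §7. For general $n$, as in [NWW2], the classification is by data rather than by a list. The non-normal case for $p\le5$ is not completely classified here.

## 2. Preliminaries

We use three standard facts.

**(F1)** [J, V.7] In an associative algebra, $(a+b)^p=a^p+b^p+\sum_{i=1}^{p-1}s_i$, where $is_i$ is the coefficient of $t^{i-1}$ in $(\operatorname{ad}a+t\operatorname{ad}b)^{p-1}b$. If $b$ lies in a commutative subalgebra stable under $\operatorname{ad}a$, the sum is $(\operatorname{ad}a)^{p-1}b$. Also, a $p$-map on a Lie algebra can be prescribed on a basis, subject only to $\operatorname{ad}x^{[p]}=(\operatorname{ad}x)^p$.

**(F2)** [M, §5.3] A coalgebra map from a connected coalgebra is injective if it is injective on primitives. Consequently, in a bialgebra, ordered monomials with exponents $<p$ in independent primitive elements are independent.

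**(F3)** A *cocycle* of $K$ is an element $\chi\in K^+\otimes K^+$ with $(\delta\otimes1)\chi=(1\otimes\delta)\chi$. The *coboundaries* are $\delta K^+$. Put $\omega(v)=\sum_{i=1}^{p-1}\frac1p\binom pi v^i\otimes v^{p-i}$. For a basis $(x_i)$ of $\mathfrak g$, the elements $\omega(x_i)$ and $x_i\otimes x_j$ ($i<j$) give a basis of cocycles modulo coboundaries for $u(\mathfrak g)$ [W1, Proposition 6.2].

In $\mathbb Z\langle x,y\rangle$ with $x,y$ primitive, we have $\delta(y^p)=p\,\omega(y)$. Both $(x+y)^p-x^p-y^p$ and $[x,y^p]$ are congruent modulo $p$ to Lie elements. Applying $\delta$ and dividing by $p$ shows that $\omega(x+y)-\omega(x)-\omega(y)$ and $[\Delta x,\omega(y)]$ are coboundaries. Thus, for odd $p$, each cohomology class has a unique representative $r+\omega(v)$ with $r\in\Lambda^2\mathfrak g$ and $v\in\mathfrak g$. An element $x\in\mathfrak g$ sends this class to the class of $x\cdot r$.

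### Primitive extensions

For $z\in E(H,K)$ and $a\in K$, the Hopf adjoint action of $z$ on $a$ differs from $[z,a]$ by an element of $K$. So if a subset of $E(H,K)$ generates $H$, normality of $K$ means that $[z,K]\subset K$ for all $z$ in that subset.

A derivation $D$ of $K$ acts on $K\otimes K$ as $D\otimes1+1\otimes D$. Elements of $K\otimes K$ act on it by left multiplication. For a finite-dimensional connected Hopf algebra $K$, a *$K$-datum* consists of:

- a finite-dimensional restricted Lie algebra $E$ containing $K^+$ as a restricted ideal, such that each $\operatorname{ad}z$ induces a derivation $D_z$ of the associative algebra $K$;
- a linear map $\delta$ from $E$ to the cocycles of $K$, extending $\delta|_{K^+}$, such that $\rho(z)=D_z+\delta z$ is a restricted representation of $E$ on $K\otimes K$.

The pairs $(D_z,\delta z)$ are twisted derivations in the sense of Davydov [D]. By (F1), $\rho(z)^p-D_z^p$ is a multiplication operator. Evaluating at $1\otimes1$, the condition on $\rho$ becomes
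$$\delta[z,w]=D_z\delta w-D_w\delta z+[\delta z,\delta w],\qquad\delta(z^{[p]})=(D_z+\delta z)^{p-1}(\delta z).\tag{3}$$
These identities say exactly that $z\mapsto z\otimes1+1\otimes z+\delta z$ preserves brackets and $p$-th powers.

**Lemma 1.** *The assignment $H\mapsto E=E(H,K)$ identifies primitive extensions of $K$ with $K$-data, compatibly with isomorphisms. Moreover $\dim H=p^{\dim E/K^+}\dim K$.*

*Proof.* For a primitive extension, $z\otimes1+1\otimes z$ normalizes $K\otimes K$ for all $z\in E$. By (F1), $E$ is closed under commutators and $p$-th powers, and (3) holds.

Conversely, take a datum, and let $J$ be the kernel of $u(K^+)\to K$. Since each $D_z$ is a derivation, $[E,J]\subset J$. So $Ju(E)$ is an ideal. By PBW, $U=u(E)/Ju(E)$ is free over $K$ on the restricted monomials in a basis of a complement of $K^+$ in $E$.

By (3), $z\mapsto z\otimes1+1\otimes z+\delta z$ extends to an algebra map $u(E)\to U\otimes U$. On $u(K^+)$ it factors through the coproduct of $K$, so it kills $J$. The cocycle condition gives coassociativity. The coalgebra filtration $K(k+E)^i$ shows that $U$ is connected, hence a Hopf algebra.

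We claim that $E(U,K)=E$. Let $q:U\to u(E/K^+)$ be the quotient Hopf map, and let $h\in E(U,K)$. Then $q(h)$ is primitive, so after subtracting an element of $E$ we may assume $q(h)=0$. Now $(1\otimes q)\Delta h=h\otimes1$. The monomial basis identifies $U$ with the comodule $K\otimes u(E/K^+)$, so $h\in K$. This proves the claim.

If the datum comes from $H$, the surjection $U\to H$ is injective on $E\supset P(U)$. It is an isomorphism by (F2). ∎

### The extra generator

**Lemma 2.** *For $H\in\mathscr Y(n)$ we have $E(H,A)=A^+\oplus kz$ for some $z$. The elements $1,z,\dots,z^{p-1}$ form both a left and a right $A$-basis of $H$.*

*Proof.* Put $E=E(H,A)$. If $H_i$ is the first term of the coradical filtration not contained in $A$, then $H_i^+\subset E$. So $E\ne A^+$.

Filter the subalgebra generated by $E$ by $F_0=A$ and $F_i=(A+AEA)^i$. In the associated graded bialgebra, $\mathfrak g\oplus E/A^+$ consists of primitives. Both assertions follow from (F2) and $\dim H=p^{n+1}$. ∎

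For $x\in\mathfrak g$ we have $\delta[x,z]=[\Delta x,\delta z]$. Hence $[x,z]\equiv\alpha(x)z\pmod{A^+}$ for a character $\alpha$ of $\mathfrak g$, and **$A$ is normal exactly when $\alpha=0$**. The class of $\delta z$ is nonzero because $P(H)\subset A$, and it has weight $\alpha$.

For odd $p$ we may therefore choose $z$ so that
$$\delta z=r+\omega(v),\qquad(r,v)\ne0,\qquad x\cdot r=\alpha(x)r,\qquad\alpha(x)v=0.\tag{4}$$
Such a $z$ is unique up to scaling and adding an element of $\mathfrak g$. If $v=0$, then $[x,z]-\alpha(x)z$ is primitive. In that case $L=\mathfrak g\oplus kz$ is a Lie subalgebra determined by $H$.

**Lemma 3.** *Let $p$ be odd, and let $r\in\Lambda^2\mathfrak g$ satisfy $x\cdot r=\alpha(x)r$. Put $r^\sharp\xi=(\xi\otimes1)r$ and $e=r^\sharp\alpha$. The support $\mathfrak a$ of $r$ is an ideal, with symplectic form $B(r^\sharp\xi,a)=\xi(a)$. For $x\in\mathfrak g$ and $a,b\in\mathfrak a$,*
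$$B([x,a],b)+B(a,[x,b])=\alpha(x)B(a,b),$$
$$2[a,b]=\alpha(a)b-\alpha(b)a-B(a,b)e.$$
*In particular, if $\alpha(\mathfrak a)=0$, equivalently $e=0$, then $\mathfrak a$ is abelian.*

*Proof.* The map $r^\sharp:\mathfrak g^*\otimes k_\alpha\to\mathfrak g$ is a module map with image $\mathfrak a$. This gives the first assertions. For $F(a,b,c)=B([a,b],c)$, the first identity reads
$$F(a,b,c)+F(c,a,b)=\alpha(a)B(b,c).$$
Solving its three cyclic versions gives
$$2F(a,b,c)=\alpha(a)B(b,c)-\alpha(b)B(a,c)-\alpha(c)B(a,b).$$
Finally, $\alpha(c)=B(e,c)$. ∎

## 3. Proof of Theorem C

(a) If $\mathfrak g$ is perfect, it has no nonzero character. If $\mathfrak g$ is nilpotent, it acts nilpotently on $A\otimes A$. In both cases $\alpha=0$.

By Lemmas 1 and 2, we must describe the $A$-data with $E=A^+\oplus kz$ and $\ker\delta=\mathfrak g$. The bracket is given by $D$. By (F1), $z^{[p]}=\lambda z+\Theta$ defines a $p$-map exactly when $D^p-\lambda D=\operatorname{ad}\Theta$ and $D\Theta=0$.

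The first identity in (3) says $\Delta D=(D+\operatorname{ad}\chi)\Delta$, which can be checked on $\mathfrak g$. Once it holds, $\rho(w^{[p]})-\rho(w)^p$ is semilinear in $w$, so the second identity need only be checked at $z$. The condition $\ker\delta=\mathfrak g$ says that $\chi$ is not a coboundary. Isomorphisms preserve $A$ and $E$, which gives the last assertion.

(b) Normalize $\chi=r+\omega(v)$. The substitutions preserving this form are those with $s\in\mathfrak g$. Since $A$ is commutative, the first two conditions in (a) say that $D$ preserves $\mathfrak g$ and $D^p=\lambda D$. An endomorphism of $\mathfrak g$ extends to a derivation of $A$ exactly when it kills $\mathfrak g^{[p]}$.

Put $F=D^{p-2}(v^{p-1}Dv)$. Dividing the integral identity $D\delta(v^p)=\delta D(v^p)$ by $p$ gives $D\omega(v)=\delta(v^{p-1}Dv)$. The last condition in (a) becomes
$$\delta(\Theta-F)=(r^{[p]}+D^{p-1}r-\lambda r)+\omega(v^{[p]})-\omega(\lambda^{1/p}v).$$
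By (F3), this is equivalent to the stated conditions on $r$ and $v$, together with $\theta:=\Theta-F\in\mathfrak g$.

Over $\mathbb Z$ we have $D^p(v^p)\equiv p\,v^{p-1}D^pv+p!\,(Dv)^p\pmod{p^2}$. Indeed, the other multinomial terms have coefficients divisible by $p$ and occur in cyclic orbits of size $p$. Hence $DF=v^{p-1}D^pv-(Dv)^p$. Applying $D$ to $v^{[p]}=\lambda^{1/p}v$ shows that $D^pv=\lambda Dv=0$. So $D\Theta=0$ means $D\theta=(Dv)^{[p]}$. ∎

## 4. Proof of Theorem B

Fix $K=kN$, and put $\mathfrak n=P(K)$ and $T=(\Lambda^2\mathfrak n)^N$. Thus $T$ consists of the elements of $\Lambda^2\mathfrak n$ commuting with $\Delta K$.

Let $\mathcal C$ be the space of central elements of $K$ of the form $\operatorname{mult}(t)$, with $t\in\mathfrak n^{\otimes3}$ symmetric. For such $t$,
$$\delta\operatorname{mult}(t)=3(1\otimes\operatorname{mult}+\operatorname{mult}\otimes1)t.$$
So $\operatorname{mult}\delta c=6c$ for $c\in\mathcal C$, and **$\delta$ is injective on $\mathcal C$**. Also $\delta\mathcal C$ commutes with $T$.

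**Step 1: commutators in $T$.** For $r,s\in T$ there is a unique $C(r,s)\in\mathcal C$ with $\delta C(r,s)=[r,s]$. For enveloping algebras this is due to Davydov [D] and Etingof–Gelaki [EG, §2.4]. Here is a proof in our setting.

Write $r=\sum a\otimes a'$ and $s=\sum b\otimes b'$. Invariance and skew-symmetry give
$$t:=\sum[a,b]\otimes a'\otimes b'=\sum a'\otimes[a,b]\otimes b'=\sum b'\otimes a'\otimes[a,b].$$
So $t$ is symmetric, and it is $N$-invariant. Moreover
$$[r,s]=\sum[a,b]\otimes a'b'+\sum ba\otimes[a',b']=(1\otimes\operatorname{mult}+\operatorname{mult}\otimes1)t.$$
Take $C(r,s)=\frac13\operatorname{mult}(t)$. The map $C$ is bilinear and alternating.

**Step 2: splitting the coproduct.** Given a $K$-datum, write $\delta=\delta_0+\pi$, with $\delta_0$ symmetric and $\pi$ skew. Both parts are cocycles, since $K$ is cocommutative.

The tensor $(\delta\otimes1)\pi z=(1\otimes\delta)\pi z$ is symmetric in the first two factors and in the last two. It also changes sign when the outer factors are exchanged. Hence it vanishes, and $\pi z\in\Lambda^2\mathfrak n$. The skew part of $\Delta D_za=D_z\Delta a+[\delta z,\Delta a]$ now shows that $\pi z\in T$. Its symmetric part says
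$$\Delta D_z=\nabla_z\Delta,\qquad\text{where }\nabla_z=D_z+\operatorname{ad}(\delta_0z).$$

A datum with symmetric $\delta_0$, together with any linear map $\pi:E/K^+\to T$, also supplies maps $D,\delta_0,\pi$ with these properties. Steps 3 and 4 apply to either starting point.

**Step 3: stability.** For each $z$, the Ore extension $K[z;D_z]$ is a connected cocommutative Hopf algebra with $\delta z=\delta_0z$. Its adjoint action preserves $K$ and $\mathfrak n$, and commutes with multiplication and with permutations of tensor factors. The antipode identity shows that $z$ acts on $T$ as $\nabla_z$, and on the center of $K$ as $D_z$. Derivations preserve the center, and $\nabla_z$ preserves the centralizer of $\Delta K$. Therefore
$$\nabla_zT\subset T,\qquad D_z\mathcal C\subset\mathcal C,\qquad\nabla_z\delta c=\delta D_zc\quad(c\in\mathcal C).$$

**Step 4: changing the operations.** Put
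$$\gamma(z)=\tfrac12\sum_{i+j=p-2}D_z^i\,C(\pi z,\nabla_z^j\pi z)\in\mathcal C.$$
Relate two pairs of operations on $E$ by
$$[z,w]=[z,w]_0+C(\pi z,\pi w),\qquad z^{[p]}=z^{[p]_0}+\gamma(z).\tag{5}$$
We claim that the unadorned operations and $\delta$ form a $K$-datum if and only if the operations with subscript $0$ and $\delta_0$ form a $K$-datum and $\pi$ is a restricted cocycle for the action $\nabla$.

Let $\rho_0(z)=D_z+\delta_0z$, so that $\rho=\rho_0+\pi$. Then
$$[\rho z,\rho w]=[\rho_0z,\rho_0w]+\delta C(\pi z,\pi w)+\{\nabla_z\pi w-\nabla_w\pi z\},$$
$$(\rho z)^p=(\rho_0z)^p+\delta\gamma(z)+\{\nabla_z^{p-1}\pi z+(\pi z)^{[p]}\}.$$
The second identity follows from (F1). There $s_1=\nabla_z^{p-1}\pi z$ and $s_2=\delta\gamma(z)$. The terms $s_i$ with $i\ge3$ vanish, because $[T,T]\subset\delta\mathcal C$, the space $\delta\mathcal C$ is $\nabla_z$-stable, and $[T,\delta\mathcal C]=0$.

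The terms in braces anticommute with the flip, and the other terms on the right commute with it. So $\rho$ preserves the unadorned operations exactly when $\rho_0$ preserves those with subscript $0$ and (1) holds.

Assume these equivalent conditions, and suppose that one pair of operations is a restricted Lie structure. We show that the other is too. Both pairs induce the same $D_z$ and the same operations on $K^+$. Both brackets are bilinear and alternating, and both $p$-maps are homogeneous of degree $p$. Three axioms remain: the Jacobi identity, $\operatorname{ad}z^{[p]}=(\operatorname{ad}z)^p$, and Jacobson's addition formula.

The space $\mathcal C$ is an ideal for both brackets, and the operations agree modulo $\mathcal C$. Hence, for the second pair, the difference between the two sides of each axiom lies in $\mathcal C$. This difference is killed by the corresponding map $\rho$ or $\rho_0$, since the axioms hold in $\operatorname{End}(K\otimes K)$. On $\mathcal C$, both maps equal the injective map $\delta$. So the difference is zero, which proves the claim.

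**Step 5: group schemes.** By Lemma 1, data with symmetric $\delta_0$ are cocommutative primitive extensions $(kG,kN)$. For these, $k(G/N)=u(E/K^+)$, so $G/N$ has height at most one.

Conversely, suppose $G/N$ has height at most one, and let $q:kG\to k(G/N)$ be the quotient map. The normal basis theorem [S] gives a unit-preserving isomorphism of comodules $kG\cong kN\otimes k(G/N)$, with coinvariants $kN$. So each $x\in\operatorname{Lie}(G/N)$ has a lift $z\in(kG)^+$ with $(1\otimes q)\Delta z=z\otimes1+1\otimes x$. Coassociativity gives $\delta z\in kG\otimes kN$, and symmetry gives $z\in E(kG,kN)$. The dimension formula of Lemma 1 shows that $E(kG,kN)$ generates $kG$.

By Step 3, $\nabla$ is the adjoint action of $\operatorname{Lie}(G/N)$ on $T$. The two constructions are mutually inverse and commute with isomorphisms. Finally, $P(H)=\ker\delta_0\cap\ker\pi$ and $\ker\delta_0=\operatorname{Lie}G$. ∎

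## 5. The non-normal case

Let $H\in\mathscr Y(n)$ have $\alpha\ne0$, with $p\geq5$. By (4), $v=0$ and $\delta z=r$. Keep the notation $L,\mathfrak a,B,e$ from §2. Let $I$ be the largest ideal of $L$ contained in $\mathfrak g$.

**Proposition 4.** *If $p\ge7$ and $\alpha(\mathfrak a)=0$, then $\mathfrak a\subset I$.*

*Proof.* Suppose that $\mathfrak a\not\subset I$.

**The quotient $L/I$.** We use the standard filtration attached to a subalgebra:
$$L_{-1}=L,\qquad L_0=\mathfrak g,\qquad L_{i+1}=\{x\in L_i:[L,x]\subset L_i\}\quad(i\geq0).$$
It satisfies $[L_i,L_j]\subset L_{i+j}$ and $L_1=\ker\alpha$. The map $\operatorname{ad}z$ embeds $L_{i+1}/L_{i+2}$ in $L_i/L_{i+1}$.

By Lemma 2, $H/H\mathfrak g$ has basis $1,z,\dots,z^{p-1}$. The formula
$$xz^i=\sum_l(-1)^l\binom il z^{i-l}(\operatorname{ad}z)^l(x)\tag{6}$$
shows that $L_{p-1}$ annihilates this module. The annihilator in $L$ is an ideal contained in $\mathfrak g$, so $L_{p-1}=I$. Thus there is $\ell$ with $1\le\ell\le p-2$ such that $L_{\ell+1}=I$ and $\dim L_i/L_{i+1}=1$ for $-1\le i\le\ell$.

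Choose $h\in\mathfrak g$ with $\alpha(h)=-1$. By induction it acts on $L_i/L_{i+1}$ as $i$. These eigenvalues are distinct. So $L/I$ has a basis of eigenvectors $d_i\in L_i/I$, normalized by $d_0=\bar h$ and $[d_{-1},d_i]=(i+1)d_{i-1}$. Induction on $i+j$, applying $\operatorname{ad}d_{-1}$, gives
$$[d_i,d_j]=(j-i)d_{i+j}\quad(i+j\le\ell),\qquad[d_i,d_j]=0\quad(i+j>\ell).$$
Applying $\operatorname{ad}d_{-1}$ to $[d_1,d_\ell]=0$ gives $(\ell-1)(\ell+2)=0$ in $k$. Hence $\ell=1$ or $\ell=p-2$.

**A highest weight vector.** The image $\bar{\mathfrak a}$ is a nonzero abelian ideal of $\mathfrak g/I$. It is spanned by some of the $d_q$ with $q\ge1$. Let $j$ be the least index that occurs. Put
$$M=\{a\in\mathfrak a:B(a,\mathfrak a\cap I)=0\}\cong\bar{\mathfrak a}^*\otimes k_\alpha.$$
The $h$-weights of $M$ are the numbers $-(q+1)$ with $d_q\in\bar{\mathfrak a}$, so none is zero. The functional dual to $d_j$ gives a nonzero $m\in M$ of weight $-(j+1)$ with $[L_1,m]=0$.

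**Case $m\notin I$.** Then $\bar m$ is a nonzero multiple of $d_{p-1-j}$. If $\ell=1$, this forces $p=3$. So $\ell=p-2$. Since $d_1$ and $d_2$ commute with $\bar m$, we get $p-1-j=p-2$, that is, $j=1$. Then $\bar{\mathfrak a}$ contains $d_1$ and $d_3=[d_1,d_2]$. But $[d_1,d_3]=2d_4\ne0$, a contradiction.

**Case $m\in I$.** Then $m$ lies in the center $Z(I)$, which is an $L/I$-module. For $y\in Z(I)$, $a\in\mathfrak a$ and $b\in\mathfrak a\cap I$, Lemma 3 gives $B([y,a],b)=-B(a,[y,b])=0$. Hence $\bar{\mathfrak a}\cdot Z(I)\subset M$.

Put $m_i=d_{-1}^im$, which has weight $-(j+1+i)$. For $1\le q\le\min(i,\ell)$, the identity (6) gives
$$d_qm_i=(-1)^{q+1}\frac{i!}{(i-q)!}\bigl((q+1)j+i+1\bigr)m_{i-q}.\tag{7}$$

If $\ell=1$, then $j=1$ and $M=km$. From $d_1m_1=4m$ we get $m_1\ne0$. From $d_1m_2=10m_1$ we get $m_1\in M$. This contradicts the weights.

If $\ell=p-2$, take $q=j$ and $i=p-1$. The coefficient in (7) is nonzero, so $m_{p-1-j}\in M$. This vector has weight zero, so it vanishes. Let $i\ge1$ be minimal with $m_i=0$. Taking $q=1$ gives $2j+i+1=0$ in $k$, which excludes $i=1$. Taking $q=2$ gives $3j+i+1=0$. Hence $j=0$ in $k$, a contradiction. ∎

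**Proposition 5.** *For $p\ge5$, the members of $\mathscr Y(n)$ with $\alpha(\mathfrak a)\ne0$ are classified by the data (III).*

*Proof.* **The Lie structure.** Choose $h\in\mathfrak a$ with $\alpha(h)=1$, and let $W=\langle h,e\rangle^\perp\subset\mathfrak a$. By Lemma 3, $W$ has a basis $(u_i,w_i)$ such that
$$r=h\wedge e+\sum u_i\wedge w_i,\qquad[h,e]=e,\qquad\operatorname{ad}h|_W=\tfrac12,\qquad[u_i,w_i]=\tfrac12e.$$
All other brackets of basis elements of $\mathfrak a$ vanish.

On $L$, the operator $\operatorname{ad}h$ has eigenvalues in $\{0,\frac12,1\}$. Adding an element of $\mathfrak g$ to $z$, we may assume that the generalized $1$-eigenspace is $\langle e,z\rangle$. Neither $\frac32$ nor $2$ is an eigenvalue. So $\langle e,z\rangle$ is an abelian ideal commuting with $W$, and
$$[x,z]=\alpha(x)z+\beta(x)e$$
for some $\beta\in\mathfrak g^*$ vanishing on $W\oplus ke$. Since $\langle e,z\rangle$ is a restricted $\mathfrak g$-module and $[x,e]=\alpha(x)e$, the form $\beta$ kills $[\mathfrak g,\mathfrak g]$ and $\mathfrak g^{[p]}$. Put $b=\beta(h)$.

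**The $p$-th power of $r$.** We compute in the tensor square of the ordinary enveloping algebra $U(\mathfrak a\oplus kz)$. Subscripts $1,2$ now denote tensor factors. Put $\sigma=e_1+e_2$ and $\xi=\operatorname{ad}r$. We claim that
$$r^p-\sigma^{p-1}r=r^\flat,\qquad\text{where }r^\flat=(h^p-h)\wedge e^p+\sum u_i^p\wedge w_i^p.\tag{8}$$

Let $S$ be the polynomial algebra generated by both copies of $e$ and of the $u_i$. For $u$ any of the $u_i$,
$$\xi e_1=-\xi e_2=e_1e_2,\qquad\xi u_1=-\xi u_2=\tfrac12(e_2u_1+e_1u_2).$$
In the fraction field of $S$, the derivation $\xi$ kills $\sigma$, $u_1+u_2$ and $(e_2u_1-e_1u_2)^2/(e_1e_2)$. It multiplies $e_1/e_2$ by $\sigma$. The derivation $\xi^p-\sigma^{p-1}\xi$ kills all these elements. Since $p\ne2$, it kills $e_1,e_2,u_1,u_2$, and so vanishes on $S$.

Let $\mathfrak s$ be the Lie algebra spanned by both copies of $h$ and of the $w_i$. Then $S\mathfrak s$ is a Lie algebra containing $r$. Hochschild's formula [H, Lemma 1] states that
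$$(fs)^p=f^ps^p+(f\operatorname{ad}s)^{p-1}(f)\,s\qquad(f\in S,\ s\in\mathfrak s).$$
With (F1), it shows that $r^p-\sigma^{p-1}r-r^\flat\in S\mathfrak s$. This element commutes with $S$, because $r^\flat$ is central in $U(\mathfrak a)^{\otimes2}$. But an element of $S\mathfrak s$ commuting with $S$ is zero: commuting with the copies of $e$ removes its $h$-terms, and commuting with the copies of the $u_i$ removes its $w_i$-terms. This proves (8).

**The $p$-th power of $\Delta z$.** Applying (F1) to the operator $e_1^{-1}\circ\xi\circ e_1=\xi+e_2$ gives $\xi^{p-1}e_2=\sigma^{p-1}e_2-e_2^p$. Since $\xi\sigma=0$, the same formula holds for $e_1$.

In the field $k(e_1,e_2,z_1,z_2)$ we have $\xi(z_1/e_1)=be_2$ and $\xi(z_2/e_2)=-be_1$. The Leibniz rule yields
$$\xi^{p-1}(z_1+z_2)=\sigma^{p-1}(z_1+z_2)-e_1^{p-1}z_1-e_2^{p-1}z_2+bQ,$$
where
$$Q=\sum_{l=1}^{p-1}\binom{p-1}l\Bigl(\xi^{l-1}(e_2)\,\xi^{p-1-l}(e_1)-\xi^{l-1}(e_1)\,\xi^{p-1-l}(e_2)\Bigr).$$
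The polynomial $Q$ is homogeneous of degree $p$ and divisible by $e_1e_2$. Modulo $e_1^2$, only the first product with $l=1$ and the second with $l=p-1$ survive. So the coefficient of $e_1e_2^{p-1}$ in $Q$ is $-2$.

By (F1), $(\Delta z)^p=r^p+z_1^p+z_2^p+\xi^{p-1}(z_1+z_2)$. Hence
$$\delta(z^p-e^{p-1}z)=r^\flat+bQ.\tag{9}$$

**Necessity.** Now pass to $H$, where $r^\flat\in\Lambda^2\mathfrak g$. By (9) and Lemma 2, $z^p-e^{p-1}z=\lambda z+\theta$ with $\theta\in A^+$. Thus
$$r^\flat+bQ=\lambda r+\delta\theta.$$
Use a PBW basis of $A$ built from a basis of $\mathfrak g$ containing $e$. The coproduct preserves multidegrees, so no coboundary involves $e\otimes e^{p-1}$. Hence $b=0$.

Taking symmetric and skew parts gives $\theta\in\mathfrak g$ and $r^\flat=\lambda r$. Since $h\cdot r^\flat=0$ and $h\cdot r=r$, we get $\lambda=0$ and $r^\flat=0$. Finally, $z^p-e^{p-1}z$ commutes with $z$, and
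$$[x,z^p-e^{p-1}z]=-\beta(x)e^{[p]}\qquad(x\in\mathfrak g).\tag{10}$$
This gives the conditions on $\theta$. By Lemma 2, (2) is a presentation of $H$.

**Sufficiency.** Given data (III), the first formula in (2) defines a Lie algebra $L=\mathfrak g\oplus kz$. The elements $x^p-x^{[p]}$, for $x\in\mathfrak g$, are central in $U(L)$. The quotient by them is $\bigoplus_{i\ge0}Az^i$. It is a connected Hopf algebra with $\delta z=r$, because $x\cdot r=\alpha(x)r$.

By (8) and (9), the element $z^p-e^{p-1}z-\theta$ is primitive. By (10), it commutes with $\mathfrak g$. It also commutes with $z$, since $\beta(\theta)=0$ and $\alpha(\theta)e=[\theta,e]=0$. The quotient by this element has dimension $p^{n+1}$ and is not cocommutative. So its primitive space is exactly $\mathfrak g$.

**Isomorphisms.** If $y\in\mathfrak g$ and $(\operatorname{ad}h-1)y\in ke$, then $y\in ke$. So the generators satisfying relations of the form (2) are exactly the elements $cz+te$ with $c\ne0$. This substitution replaces $(r,\beta,\theta)$ by
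$$\bigl(cr,\ \beta,\ c^p\theta+(t^p-c^{p-1}t)e^{[p]}\bigr).$$
As $k$ is algebraically closed, this is the stated identification. ∎

## 6. Proof of Theorem A

Normalize $z$ as in (4). Proposition 4 leaves three mutually exclusive cases, each invariant under isomorphism.

**Case $v\ne0$.** Then $\alpha=0$, and Theorem B applies to $(H,A)$. Since $\delta_0z=\omega(v)$ is not a coboundary, $\operatorname{Lie}G=\mathfrak g$ and $N=G_1$. Conversely, data (I) give a Hopf algebra with $P(H)=\mathfrak g$ and $K=A$, in which $\delta_0z$ is not a coboundary. Since $H$ determines $A$, this is a bijection on isomorphism classes.

**Case $v=0$ and $\mathfrak a\subset I$.** This includes the case $v=0$, $\alpha=0$, where $I=\mathfrak g$. By maximality, $I$ is closed under $p$-th powers. Since $L\subset E(H,u(I))$ generates $H$ and $[L,I]\subset I$, the pair $(H,u(I))$ is a primitive extension.

Its group scheme has $L\subset\operatorname{Lie}G$, so $kG=u(L)$ by dimension. The bracket on $L$ is unchanged by (5), because $C(r,r)=0$. We obtain data (II).

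Conversely, for data (II), the ideal $I$ is restricted by (1) and maximality. Theorem B gives $H\supset L$ with $\delta|_L=\pi$ and $P(H)=\ker\pi$, and $H$ falls in this case. Since $H$ determines $L$ and $I$, we again have a bijection.

**Case $\alpha(\mathfrak a)\ne0$.** This is Proposition 5.

**Sharpness.** Let $p=5$ and $L=\mathfrak{sl}_2\ltimes\langle m,m'\rangle$. Here $e,h,f$ is the standard basis of $\mathfrak{sl}_2$, and $\langle m,m'\rangle$ is the natural module, with $[f,m]=m'$ and $[e,m']=m$. Let $\mathfrak g=\langle h,e,m,m'\rangle$, with $h^{[5]}=h$ and $e^{[5]}=m^{[5]}=m'^{[5]}=0$.

The bivector $r=e\wedge m$ is killed by $e,m,m'$, and its $h$-weight is $3=-2$. So
$$R=U(L)/(x^5-x^{[5]}:x\in\mathfrak g)$$
is a connected Hopf algebra with $\mathfrak g$ primitive and $\delta f=r$. Both $f^5$ and
$$\Omega=m^2f-mm'h-m'^2e$$
commute with the generators. We show that $f^5-\Omega$ is primitive.

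Let a prime denote $\operatorname{ad}(f_1+f_2)$, and put $\xi=\operatorname{ad}r$ and $\mu=m_2-m_1$. Then
$$r'=e\wedge m'-h\wedge m,\quad r''=-2f\wedge m-2h\wedge m',\quad r'''=-f\wedge m',\quad r''''=0,$$
$$\xi r'=2\mu r,\qquad\xi\mu=0,\qquad\xi\mu'=-2m_1m_2,$$
$$\xi r'''=m_1m_2f_1-m_2m_2'h_1-m_1'm_2'e_1+\text{flip}.$$
Apply (F1) to $(f_1+f_2+r)^5$. We find $r^5=s_1=s_4=0$ and $3s_3=8(\mu^2-m_1m_2)r$, so $s_3=(m_1+m_2)^2r$. Also $s_2=4\mu'r'+2\mu r''+3\xi r'''$, which equals
$$(m_2^2+2m_1m_2)f_1-(m_2m_2'+m_1m_2'+m_1'm_2)h_1-(m_2'^2+2m_1'm_2')e_1+\text{flip}.$$
Thus $\delta(f^5)=s_2+s_3=\delta\Omega$.

The Hopf algebra $R/(f^5-\Omega)$ has dimension $5^5$ and is not cocommutative, so it lies in $\mathscr Y(4)$. It has $v=0$ and $\alpha(\mathfrak a)=0$, but $\mathfrak a=\langle e,m\rangle\not\subset I=\langle m,m'\rangle$. It is therefore of none of the three kinds. ∎

## 7. Proof of Corollary D

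### (a) Dimension 8

Let $p=2$ and let $\mathfrak g=\langle x,y\rangle$ be abelian. In Theorem C(a), normalize $\lambda\in\{0,1\}$ and
$$\chi=a\,x\otimes x+b\,x\otimes y+c\,y\otimes y\neq0.$$
The class of $\chi$ transforms as $q=aX^2+bXY+cY^2\in S^2\mathfrak g$. The conditions become
$$D\mathfrak g\subset\mathfrak g,\quad D\mathfrak g^{[2]}=0,\quad D^2=\lambda D,\quad\delta\Theta=\chi^2+D\chi+\lambda\chi,\quad D\Theta=0.$$
Here $\delta A^+$ is spanned by $\delta(xy)=x\otimes y+y\otimes x$.

There are four possibilities for $\mathfrak g$ [W1, Theorem 7.4], namely $(x^2,y^2)=(0,0),(x,0),(y,0),(x,y)$. Solving the first three conditions gives respectively $5,5,4,2$ classes of pairs $(D,\lambda)$. Four of these force $\chi=0$:

- $(x^2,y^2)=(0,0)$, $\lambda=1$, and $D=0$ or $D=1$;
- $(x^2,y^2)=(y,0)$, $\lambda=1$, $D=0$;
- $(x^2,y^2)=(x,y)$, $\lambda=0$, $D=0$.

The other twelve appear below. The fifth column is the condition for $\chi^2+D\chi+\lambda\chi$ to be a coboundary. The parameter $t$ ranges over $k$ unless stated otherwise.

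| | $(x^2,y^2)$ | $(Dx,Dy)$ | $\lambda$ | Condition | Representatives $(a,b,c;\Theta)$ |
|---|---|---|---|---|---|
|1|$(0,0)$|$(0,0)$|0|none|$(1,0,0;\ 0,\ x\text{ or }y)$, $(0,1,0;\ 0,\ x\text{ or }x+y)$|
|2|$(0,0)$|$(y,0)$|0|$b=0$|$(1,0,0;xy)$, $(0,0,1;0)$|
|3|$(0,0)$|$(x,0)$|1|$a=c=0$|$(0,1,0;0)$|
|4|$(x,0)$|$(0,0)$|0|$a=0$|$(0,1,0;\ 0\text{ or }y)$, $(0,0,1;\ 0\text{ or }y)$, $(0,1,1;ty)$|
|5|$(x,0)$|$(0,x)$|0|$b=a^2$|$(0,0,1;xy+y)$, $(1,1,t;t(xy+y))$|
|6|$(x,0)$|$(0,0)$|1|$a^2=a,\ b=c=0$|$(1,0,0;0)$|
|7|$(x,0)$|$(0,y)$|1|$a^2=a,\ c=0$|$(1,0,0;0)$, $(0,1,0;0)$, $(1,1,0;0)$|
|8|$(x,0)$|$(0,x+y)$|1|$b=a^2+a,\ c=0$|$(t,t^2+t,0;0)$, $t\ne0$|
|9|$(y,0)$|$(0,0)$|0|$a=0$|$(0,1,0;\ 0\text{ or }x)$, $(0,0,1;\ 0\text{ or }x)$|
|10|$(y,0)$|$(y,0)$|0|$b=a^2$|$(1,1,0;xy)$, $(0,0,1;0)$|
|11|$(y,0)$|$(x,0)$|1|$a=c=0$|$(0,1,0;0)$|
|12|$(x,y)$|$(0,0)$|1|$a,b,c\in\mathbb F_2$|$(1,0,0;0)$, $(0,1,0;0)$, $(1,1,1;0)$|

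Each entry satisfies the conditions by substitution. We check that the last column is complete and irredundant. The substitution $z\mapsto z+s$ adds $s^2+Ds+\lambda s$ to $\Theta$.

Outside rows 1, 4 and 9, this expression maps $\mathfrak g$ onto $\ker(D|_{\mathfrak g})$. That kernel is the whole ambiguity in $\Theta$, so only the orbit of $q$ matters.

- In row 2, $q=v^2$, and the two orbits are $Dv\ne0$ and $Dv=0$.
- In rows 3, 7 and 11, the automorphisms rescale $b$ and fix $a$. Row 6 has only one solution.
- In row 5, they send $(a,b,c)$ to $(\nu a,\nu^2b,\nu^3c)$ with $\nu\in k^\times$.
- In row 8, there is no nontrivial automorphism.
- In row 10, the changes of generators are $(x,y,z)\mapsto(\nu x+\eta y,\nu^2y,\nu z)$. If $a\ne0$, they achieve $a=1$ and $c=0$. If $a=0$, they achieve $c=1$.
- In row 12, $GL_2(\mathbb F_2)$ has three orbits on nonzero quadratic forms.

In rows 1, 4 and 9 we have $\Theta\in\mathfrak g$. We must classify the pairs $(q,\Theta\bmod\mathfrak g^{[2]})$ under $\operatorname{Aut}\mathfrak g$ and the scalings $(q,\Theta)\mapsto(\nu q,\nu^2\Theta)$.

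- In row 1, $q$ and $\Theta$ can be scaled independently, and $q$ is equivalent to $X^2$ or $XY$. Then $\Theta$ is zero, a linear factor of $q$, or neither.
- In row 4, write $\Theta=ty$. The action is $(b,c,t)\mapsto(\nu b/\eta,\nu c/\eta^2,\nu^2t/\eta)$.
- In row 9, $q$ is equivalent to $XY$ or $Y^2$. Its stabilizer multiplies the coefficient of $x$ in $\Theta$ by arbitrary nonzero fifth or seventh powers, respectively.

This gives the table, with 28 individual entries and three families. ∎

### (b) Dimension $p^4$

Only kinds (II) and (III) can be non-normal.

**Kind (II).** The inclusions $\mathfrak a\subset I\subset\ker\alpha$ are equalities of two-dimensional abelian algebras. Since $\alpha$ is a nonzero restricted character, there is $h\in\mathfrak g$ with $h^{[p]}=h$ and $\alpha(h)=1$. Choose eigenvectors with
$$[h,x]=ix,\qquad[h,y]=(1-i)y,\qquad[h,z]=z,\qquad\pi z=x\wedge y.$$
Here $i\in\mathbb F_p$ is determined up to $i\leftrightarrow1-i$.

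By weights, $[z,I]=0$ unless $i\in\{0,1\}$. The elements $x^{[p]},y^{[p]},z^{[p]}$ are central. The center is zero, except when $i\in\{0,1\}$ and $[z,I]=0$. Rescale $x,y,z$, and add a multiple of $y$ to $z$ when $i=0$. This leaves the following algebras, in which unlisted brackets and $p$-th powers of $x,y,z$ are zero:

- $i\notin\{0,1\}$, giving $(p-1)/2$ classes;
- $i=0$ and $[z,x]=y$, giving one class;
- $i=0$, $x^{[p]}\in\{0,x\}$ and $(y^{[p]},z^{[p]})\in\{(0,0),(x,0),(0,x)\}$, giving six classes.

All satisfy (1). The last six are distinguished by the $p$-map on $Z(L)$, $[\mathfrak g,\mathfrak g]$ and $[L,L]$.

**Kind (III).** Here $r=h\wedge e$. The ideal $\langle h,e\rangle$ is centerless and has only inner derivations. So $\mathfrak g=\langle h,e\rangle\oplus kc$ with $c$ central. Write
$$h^{[p]}=h+a_1c,\qquad e^{[p]}=a_2c,\qquad c^{[p]}=a_3c.$$
The bivector $r^\flat$ vanishes automatically.

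If $\beta\ne0$, normalize $\beta(c)=1$. The conditions force $a_1=a_2=a_3=0$ and $\theta=0$, giving one class.

If $\beta=0$, then $\theta=a_4c$. The identifications are
$$(a_1,a_2,a_3,a_4)\mapsto\Bigl(\frac{a_1+sa_2}\nu,\ \frac{\mu a_2}\nu,\ \nu^{p-1}a_3,\ \frac{\mu a_4+da_2}\nu\Bigr),$$
with $\mu,\nu\in k^\times$ and $s,d\in k$. Representatives are:

- $(0,1,a_3,0)$ with $a_3\in\{0,1\}$;
- $(a_1,0,0,a_4)$ with $a_1,a_4\in\{0,1\}$;
- the two families $(t,0,1,0)$ and $(t,0,1,1)$, with $t\in k/\mathbb F_p^\times$.

The total is $(p-1)/2+14=(p+27)/2$ classes and two families. ∎
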